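# A short proof of convergence for the Funaki–Quastel approximation of the KPZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoshino proved by paracontrolled calculus that the Funaki–Quastel approximation of the periodic KPZ equation converges in probability, from any Hölder initial value, to the Cole–Hopf solution plus $t/24$. We give a short proof using only classical stochastic calculus. The error in the Cole–Hopf transform is exactly the Gaussian divergence of a small explicit vector field. An $L^2$ estimate for a finite-dimensional Feynman–Kac equation then shows that this error is negligible, even far from equilibrium.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and let $W$ be a cylindrical Wiener process on $L^2(\mathbb T)$, so that $\dot W$ is space-time white noise. Let $\varphi\in C_0^\infty(\mathbb R)$ be real and even, with $\varphi(0)=1$. Put
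$$\eta=\mathcal F^{-1}\varphi,\qquad \eta^\epsilon=\epsilon^{-1}\eta(\cdot/\epsilon),\qquad \eta_2^\epsilon=\eta^\epsilon*\eta^\epsilon,\qquad C^\epsilon=\int_{\mathbb R}(\eta^\epsilon)^2 .$$
The Funaki–Quastel approximation is
$$\partial_t\tilde h^\epsilon=\tfrac12\partial_x^2\tilde h^\epsilon+\tfrac12\{(\partial_x\tilde h^\epsilon)^2-C^\epsilon\}*\eta_2^\epsilon+\dot W*\eta^\epsilon,\qquad \tilde h^\epsilon(0)=h_0. \tag{1}$$
Solutions are understood in the mild sense, with $\partial_x\tilde h^\epsilon$ locally square integrable in time and space. The Cole–Hopf solution is $h_{\rm CH}=\log Z$, where
$$dZ=\tfrac12\partial_x^2Z\,dt+Z\,dW,\qquad Z_0=e^{h_0}.$$
For $0<\gamma<1$, let $\mathcal C^\gamma=\mathcal B^\gamma_{\infty,\infty}$ be the Hölder space on $\mathbb T$, normed by the supremum norm plus the Hölder seminorm.

**Theorem.** *Let $h_0\in\mathcal C^\kappa$ with $0<\kappa<1$. Then (1) has a unique maximal solution, with lifetime $T^\epsilon\in(0,\infty]$. For all $T<\infty$, $0<\delta<\frac12$ and $0<r<\min(\kappa,\delta,\frac14)$,*
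$$\lim_{\epsilon\downarrow0}\ \mathbb P\Big(T^\epsilon>T\ \text{ and }\ \sup_{0<t\le T}t^{1/4}\big\|\tilde h^\epsilon(t)-h_{\rm CH}(t)-\tfrac t{24}\big\|_{\mathcal C^{1/2-\delta}}\le\epsilon^r\Big)=1 .$$

In particular, $T^\epsilon\to\infty$ in probability, and $\tilde h^\epsilon\to h_{\rm CH}+t/24$ in probability in $C((0,T],\mathcal C^{1/2-\delta})$. Larger $\kappa$ and $\delta$ follow by embedding. This is the full statement of Hoshino's theorem [H, Theorem 1.1]. The rate is a by-product.

### Previous results

Funaki and Quastel [FQ] introduced (1), found its Gaussian invariant measure, and proved convergence in law for stationary initial data. They apply the Cole–Hopf transform and control the resulting nonlinear remainder by a Wiener–Itô expansion. Gubinelli and Perkowski [GP2] built on this argument to prove uniqueness of stationary energy solutions.

Hoshino [H] obtained arbitrary Hölder data and convergence in probability. His proof adapts the paracontrolled solution theory of [GP1] to the mollified nonlinearity and proves convergence of the renormalised stochastic objects that drive it. Funaki and Hoshino [FH] extended this method to coupled equations. To my knowledge, it has been the only route to the full theorem.

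For related models, Yang treated non-stationary data using energy solution theory [Y1], and using the Cole–Hopf transform with a local Boltzmann–Gibbs principle [Y2]. When only the noise is mollified, the sharp rate of convergence was found in [GHS] using regularity structures.

### What is new

The contribution is the proof, which rests on two observations.

1. **The Cole–Hopf remainder is an explicit Gaussian divergence** (Lemma 2). This is an exact identity, checked in three lines. The constant $\frac1{24}$ arises as $\frac12\int_{-1/2}^{1/2}y^2\,dy$. The identity replaces the chaos expansion of [FQ] and the computation of renormalisation constants in [H].

2. **The vector field in this identity is small enough to absorb the cost of starting out of equilibrium** (Proposition 5). Suppose the solution is bounded in $\mathcal C^\alpha$ for some small $\alpha>0$. After a short initial layer its gradient is then $O(\Lambda)$, with $\Lambda$ slightly larger than $\epsilon^{-1/2}$. The vector field has size $\epsilon^{1+\alpha}\Lambda$, and comparison with equilibrium costs a factor $e^{C\Lambda^2}$. The remainder therefore has size $\epsilon^{1+\alpha}\Lambda^2\to0$.

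Gronwall's lemma for the linear stochastic heat equation finishes the proof. There are no products of distributions, commutator estimates or multiple Wiener integrals, and no result of the papers above is used.

Several ideas are borrowed. The Cole–Hopf strategy and the Gaussian reference measure come from [FQ]. Transferring exponential Feynman–Kac bounds out of equilibrium is a standard device in hydrodynamic limits [KOV, KL]. A regularity stopping time is combined with the Cole–Hopf transform in [Y2]. Gaussian integration by parts involving a primitive of the covariance appears in [GQ], where it is used to prove invariance of white noise.

### What is assumed

We use the classical facts underlying the definition of $h_{\rm CH}$: the mild solution $Z$ exists, is unique and continuous, satisfies $\sup_{t\le T,x}\mathbb E|Z_t(x)|^p<\infty$ for all $p\ge2$ [W], and is almost surely strictly positive everywhere [M]. The remaining tools are textbook ones: Itô's formula, the Burkholder–Davis–Gundy (BDG) inequality, Girsanov's theorem, Kolmogorov's criterion, Gronwall's lemma, and the Feynman–Kac formula on a smooth bounded domain.

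## 2. Preliminaries

Fix $T,\delta,r$ as in the theorem and put $\beta=\frac12-\delta$. Choose
$$r<\rho<\alpha<\min(\kappa,\delta,\tfrac14),\qquad M>\|h_0\|_{\mathcal C^\alpha}.$$
Constants $C$, and those implicit in $\lesssim$, may depend on these parameters, on $\varphi$, and on the other exponents that appear. They never depend on $\epsilon$, which is taken small.

Primes denote $x$-derivatives. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb T)$, and $|\cdot|_p$ for the norm of $L^p(\Omega)$. Let $P_t=e^{t\partial_x^2/2}$, with kernel $p_t$. For $0<t\le T$ and $0<\gamma<1$,
$$\|P_tf\|_{\mathcal C^\gamma}\lesssim t^{-\frac\gamma2}\|f\|_\infty,\qquad \|(P_tf)'\|_\infty\lesssim \min\big(t^{-\frac12}\|f\|_\infty,\ t^{\frac{\gamma-1}2}\|f\|_{\mathcal C^\gamma}\big). \tag{2}$$

### The equation is finite-dimensional

Let $Af=\eta^\epsilon*f$. The operator $A$ is self-adjoint, commutes with $\partial_x$, fixes constants, and is bounded on $L^2$ and $L^\infty$ uniformly in $\epsilon$. Its range lies in the space $V$ of real trigonometric polynomials of degree at most $N$, for some $N\lesssim\epsilon^{-1}$.

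Give $V$ the $L^2$ inner product. Let $\Pi$ be the orthogonal projection onto $V$, let $(e_j)$ be the trigonometric orthonormal basis of $V$, and put $a_j=Ae_j$. Let $Q$ be the periodisation of $\eta_2^\epsilon$. Then $A^2f=Q*f$ on $\mathbb T$, and
$$\sum_ja_j(x)a_j(y)=Q(x-y),\qquad \sum_ja_j(x)a_j'(x)=Q'(0)=0. \tag{3}$$

Since $\eta$ is a Schwartz function, $Q(0)-C^\epsilon=\sum_{n\ne0}\eta_2^\epsilon(n)=O(\epsilon)$. It therefore suffices to compare $h_{\rm CH}$ with
$$h_t:=\tilde h^\epsilon(t)-\tfrac t{24}-\tfrac t2\big(Q(0)-C^\epsilon\big).$$
With $c=Q(0)+\frac1{12}\lesssim\epsilon^{-1}$, equation (1) becomes
$$dh=\tfrac12h''\,dt+\tfrac12A^2(h'^2-c)\,dt+A\,dW. \tag{4}$$
The mild form of (4), started at any time $s$, says that $h_t=\psi_t+Av_t$. Here $\psi_t=P_{t-s}h_s$, and $v$ solves the following SDE in $V$:
$$dv=\tfrac12v''\,dt+\tfrac12A\big((\psi'+Av')^2-c\big)\,dt+\Pi\,dW,\qquad v_s=0. \tag{5}$$

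Take $s=0$. The equation for $v-\Pi W$ is an ODE with polynomial right-hand side. Its coefficients are locally integrable in time, because $\int_0^\infty\|\psi_t'\|^2dt\le\|h_0\|^2$. This gives a unique maximal solution, which is adapted and has lifetime $T^\epsilon>0$. Moreover, $h\in C([0,T^\epsilon),\mathcal C^\alpha)$, and $h_t$ is smooth for $t>0$.

If $T^\epsilon<\infty$, then $\|h_t\|_\infty$ is unbounded on $[0,T^\epsilon)$. Otherwise $Av$ would be bounded, hence so would $Av'$ by finite dimensionality, and Duhamel's formula for (5) would keep $v$ bounded.

By Itô's formula and (3), $Z^\epsilon=e^h$ satisfies
$$dZ^\epsilon=\tfrac12(Z^\epsilon)''\,dt+Z^\epsilon A\,dW+R(h)\,dt,\qquad R(h)=e^h\Big[\tfrac12\big(Q*h'^2-h'^2\big)-\tfrac1{24}\Big]. \tag{6}$$
Our task is to show that $R(h)$ is negligible.

### A form of Kolmogorov's criterion

Let $\mathcal H^\sigma=L^2([0,T];H^\sigma(\mathbb T))$, where $H^\sigma$ is the $L^2$ Sobolev space. Put $g_s^{t,x}=\mathbf 1_{s<t}\,p_{t-s}(x-\cdot)$.

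**Lemma 1.** *Let $\sigma\ge0$, $\gamma>0$ and $\sigma+\gamma<\frac12$. Then $\|g^{t,x}\|_{\mathcal H^\sigma}\lesssim1$. Suppose $\Xi$ is a linear map from $\mathcal H^\sigma$ to random variables, with $|\Xi(g)|_p\lesssim\theta\|g\|_{\mathcal H^\sigma}$ for every $p\ge2$. Then $U_t(x)=\Xi(g^{t,x})$ has a version in $C([0,T],\mathcal C^\gamma)$, and*
$$\mathbb E\sup_{t\le T}\|U_t\|_{\mathcal C^\gamma}\lesssim\theta .$$

*Proof.* The $k$-th Fourier coefficient of $g_s^{t,x}$ is $\mathbf 1_{s<t}e^{-2\pi^2k^2(t-s)}e^{-2\pi ikx}$. Put $\ell=|t-\bar t|^{1/2}+|x-\bar x|$. Integration in $s$ gives
$$\|g^{t,x}-g^{\bar t,\bar x}\|_{\mathcal H^\sigma}^2\lesssim\sum_{k\in\mathbb Z}(1+k^2)^\sigma\min(\ell^2,k^{-2})\lesssim\ell^{1-2\sigma}.$$
Since $g^{0,x}=0$, the first claim follows. The second is Kolmogorov's criterion in the parabolic metric $\ell$, with $p$ large. ∎

## 3. The remainder is a divergence

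Let $m(v)=\exp(-\frac12\|v'\|^2)$ on $V$. For a vector field $G:V\to V$, put
$$\operatorname{div}_mG=m^{-1}\operatorname{div}(mG)=\operatorname{div}G+\langle v'',G\rangle .$$
In this section $h$ denotes an arbitrary smooth function on $\mathbb T$. For a function-valued map $F(h)$ with directional derivatives $\partial_aF$, define
$$\mathcal DF(h)=\langle h'',F(h)\rangle+\sum_j\langle a_j,\partial_{a_j}F(h)\rangle .$$
If $\psi$ is smooth and $G(v)=AF(\psi+Av)$, the chain rule and the symmetry of $A$ give
$$\operatorname{div}_mG(v)=\mathcal DF(h)-\langle\psi'',F(h)\rangle,\qquad h=\psi+Av. \tag{7}$$

For example, take $F(h)=h'^2-c$. Then $\langle h'',F(h)\rangle$ is the integral of a derivative, and $\sum_j\langle a_j,2h'a_j'\rangle=0$ by (3). Thus $\mathcal DF=0$, and (7) with $\psi=0$ gives
$$\operatorname{div}_mB=0,\qquad\text{where } B(v)=\tfrac12A\big((Av')^2-c\big). \tag{8}$$
This is the infinitesimal form of the invariance found in [FQ].

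Now put
$$K_0(y)=\int_{-\infty}^y\eta*\eta\ -\ \mathbf 1_{y>0},\qquad K(x)=\sum_{n\in\mathbb Z}K_0\Big(\frac{x+n}\epsilon\Big).$$
The function $K_0$ is odd away from $0$, bounded, and rapidly decreasing. Hence $K$ is the odd primitive of $Q-\delta_0$ on $\mathbb T$. On $(0,1)$ it satisfies $K'=Q$, with $K(0+)=-\frac12$ and $K(1-)=\frac12$. In particular, its pointwise square $K^2$ has no jump. We obtain
$$(K*f)'=Q*f-f,\qquad (K^2)'=2KQ,\qquad \int_{\mathbb T}K^2Q=\Big[\tfrac13K^3\Big]_{0+}^{1-}=\tfrac1{12}. \tag{9}$$

**Lemma 2.** *For smooth $g$ and $h$, put $f=ge^h$ and*
$$F_g(h)=-h'\,(K*f)-\tfrac12K^2*f .$$
*Then*
$$\langle g,R(h)\rangle=\mathcal DF_g(h). \tag{10}$$
*If $\|h\|_{\mathcal C^\alpha}\le4M$, then also*
$$\|F_g(h)\|\lesssim\big(\epsilon^{1+\alpha}\|h'\|_\infty+\epsilon\big)\|g\|_{H^\alpha},\qquad \|(A-1)f\|\lesssim\epsilon^\alpha\|g\|_{H^\alpha}. \tag{11}$$

*Proof.* Let $F_1=h'\,(K*f)$ and $F_2=K^2*f$. Since $\partial_af=fa$,
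$$\partial_aF_1=a'\,(K*f)+h'\,\big(K*(fa)\big),\qquad \partial_aF_2=K^2*(fa).$$
By (3), (9) and integration by parts in $x$,
$$\begin{aligned}
\langle h'',F_1\rangle&=-\tfrac12\langle h'^2,(K*f)'\rangle=-\tfrac12\langle f,Q*h'^2-h'^2\rangle,\\
\sum_j\langle a_j,\partial_{a_j}F_1\rangle&=\langle h',(KQ)*f\rangle=-\tfrac12\langle h'',F_2\rangle,\\
\sum_j\langle a_j,\partial_{a_j}F_2\rangle&=\langle1,(K^2Q)*f\rangle=\tfrac1{12}\langle f,1\rangle .
\end{aligned}$$
In $\mathcal D(F_1+\frac12F_2)$ the two terms containing $\langle h'',F_2\rangle$ cancel. What remains is $-\langle g,R(h)\rangle$, which proves (10).

If $\|h\|_{\mathcal C^\alpha}\le4M$, then $\|f(\cdot-y)-f\|\lesssim|y|^\alpha\|g\|_{H^\alpha}$ for all $y\in\mathbb R$. Insert this bound into
$$K*f=\int_{\mathbb R}K_0(y/\epsilon)\big(f(\cdot-y)-f\big)dy,\qquad (A-1)f=\int_{\mathbb R}\eta^\epsilon(y)\big(f(\cdot-y)-f\big)dy .$$
Together with $\|K^2\|_{L^1}\le\|K\|_\infty\|K\|_{L^1}\lesssim\epsilon$, this gives (11). ∎

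By density, (11) holds for every $g\in H^\alpha$.

## 4. A stopping time and a gradient bound

From now on $h$ is again the solution of (4). Define $\Lambda$, $t_0$ and $t_1$ by
$$\Lambda^2=\epsilon^{-1-(\alpha-\rho)},\qquad t_0^{\alpha-1}=\Lambda^2,\qquad t_1=2t_0 .$$
Since $0<\rho<\alpha<\frac14$, we have
$$\epsilon^2\le t_0\le\epsilon,\qquad t_0\Lambda^2\le1,\qquad \epsilon^{-1}\log(1/\epsilon)\lesssim\Lambda^2. \tag{12}$$

Let $X_t=A\int_0^tP_{t-s}\,dW_s$. Since $\int(\eta^\epsilon)'=0$, we have $\|(Af)'\|_\infty\lesssim\epsilon^{\gamma-1}\|f\|_{\mathcal C^\gamma}$. Lemma 1 with $\sigma=0$, applied to the Wiener integral, therefore gives $\mathbb E\sup_{t\le T}\|X_t'\|_\infty\lesssim\epsilon^{\gamma-1}$ for every $0<\gamma<\frac12$. Taking $\gamma$ close to $\frac12$, we get
$$\mathbb P\Big(\sup_{t\le T}\|X_t'\|_\infty\ge\Lambda\Big)\to0. \tag{13}$$
Define the stopping time
$$\tau=T\wedge\inf\big\{t<T^\epsilon:\ \|h_t\|_{\mathcal C^\alpha}\ge M\ \text{ or }\ \|X_t'\|_\infty\ge\Lambda\big\}.$$
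By continuity and the blow-up criterion of Section 2, $0<\tau<T^\epsilon$.

**Lemma 3.** *There is a deterministic constant $M_1$, independent of $\epsilon$, such that for $0<t\le\tau$,*
$$\|h_t'\|_\infty\le M_1(t\wedge t_0)^{\frac{\alpha-1}2},\qquad \|R(h_t)\|_\infty\lesssim(t\wedge t_0)^{\alpha-1}.$$
*In particular, $\|h_t'\|_\infty\le M_1\Lambda$ for $t_0\le t\le\tau$.*

*Proof.* Put $S(t)=\sup_{0<s\le t}(s\wedge t_0)^{(1-\alpha)/2}\|h_s'\|_\infty$. Since $h_t=P_th_0+Av_t$ and $\kappa>\alpha$, the function $S$ is continuous and $S(0+)=0$.

Let $t\le\tau$ and $\ell=t\wedge t_0$. Duhamel's formula from time $t-\ell$ reads
$$h_t=P_\ell h_{t-\ell}+X_t-P_\ell X_{t-\ell}+\tfrac12\int_0^\ell P_{\ell-s}A^2\big((h'_{t-\ell+s})^2-c\big)\,ds .$$
Differentiate in $x$, which removes $c$. Using (2) and $(t-\ell+s)\wedge t_0\ge s$, we find
$$\|h_t'\|_\infty\lesssim\ell^{\frac{\alpha-1}2}+\Lambda+S(t)^2\int_0^\ell(\ell-s)^{-1/2}s^{\alpha-1}ds\lesssim\ell^{\frac{\alpha-1}2}\big(1+\ell^{\alpha/2}S(t)^2\big).$$
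Thus $S\le C_0(1+t_0^{\alpha/2}S^2)$ on $(0,\tau]$, for a deterministic constant $C_0$. Once $\epsilon$ is so small that $4C_0^2t_0^{\alpha/2}<1$, this excludes the value $S=2C_0$. By continuity, $S<M_1:=2C_0$. The bound on $R$ follows from its definition. ∎

## 5. The remainder is small

We first record the Feynman–Kac estimate. Integrals over $V$ are taken with respect to Lebesgue measure.

**Lemma 4.** *Let $D\subset V$ be open, and let $b_s(v)$ and $G_s(v)$ be vector fields that are smooth on $[t_1,t]\times V$. For the diffusion*
$$dv=\big(\tfrac12v''+B(v)+b_s(v)\big)ds+\Pi\,dW, \tag{14}$$
*started from $v_{t_1}=y$, put*
$$w(y)=\mathbb E_{t_1,y}\Big[\exp\Big(\int_{t_1}^t\operatorname{div}_mG_s(v_s)\,ds\Big);\ v_s\in D\text{ for all }s\in[t_1,t]\Big].$$
*Then*
$$\int_Vw^2m\le\Big(\int_Dm\Big)\exp\Big(\int_{t_1}^t\sup_D\|b_s-2G_s\|^2\,ds\Big).$$

*Proof.* By monotone convergence, we may assume that $D$ is smooth and bounded, and insert a factor $\chi(v_t)$ in the expectation, where $\chi\in C_c^\infty(D)$ and $0\le\chi\le1$. The Feynman–Kac formula [F, Chapter 6] then gives $w=w_{t_1}$, where $w_s$ is the smooth solution of
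$$-\partial_sw_s=\tfrac12\operatorname{div}_m\nabla w_s+\langle B+b_s,\nabla w_s\rangle+(\operatorname{div}_mG_s)\,w_s,\qquad w_s|_{\partial D}=0,\quad w_t=\chi .$$
Multiply by $2w_sm$ and integrate by parts. The term containing $B$ vanishes by (8), so
$$-\frac d{ds}\int_Dw_s^2m=\int_D\Big(-\|\nabla w_s\|^2+2w_s\langle b_s-2G_s,\nabla w_s\rangle\Big)m\le\sup_D\|b_s-2G_s\|^2\int_Dw_s^2m .$$
Gronwall's lemma concludes the proof. ∎

**Proposition 5.** *For deterministic $g\in\mathcal H^\alpha$, let $I(g)=\int_{t_1\wedge\tau}^\tau\langle g_s,R(h_s)\rangle\,ds$. For every $p\ge2$,*
$$|I(g)|_p\lesssim\epsilon^\rho\|g\|_{\mathcal H^\alpha}.$$

*Proof.* By Lemma 3 and density, we may assume that $g$ is smooth and $\|g\|_{\mathcal H^\alpha}=1$. Put $\lambda=\epsilon^{-1-\alpha}$ and $I_t=\int_{t_1}^t\langle g_s,R(h_s)\rangle ds$. We first prove
$$\mathbb E\big[e^{\lambda I_t};\ \tau>t\big]\le e^{C\Lambda^2}\qquad(t_1<t<T). \tag{15}$$

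*Step 1: restart at $t_0$.* Condition on the history up to time $t_0$, on the event $\{\tau>t_0\}$. All constants below are uniform in this history. Apply (5) from time $t_0$, so that $h_s=\psi_s+Av_s$ with $v_{t_0}=0$.

The function $\psi_s=P_{s-t_0}h_{t_0}$ is now deterministic and smooth, with $\|\psi_s\|_{\mathcal C^\alpha}\le M$ and $\|\psi_s'\|_\infty\le M_1\Lambda$. The energy identity for the heat equation gives
$$\int_{t_0}^\infty\|\psi_s'\|^2ds\le M^2,\qquad \int_{t_0}^\infty\|\psi_s''\|^2ds\le M_1^2\Lambda^2. \tag{16}$$
The process $v$ solves (14) with $b_s(v)=\frac12A\big(\psi_s'(\psi_s'+2Av')\big)$. By Lemma 3, up to time $\tau$ it stays in
$$D=\big\{v\in V:\ \|Av\|_{\mathcal C^\alpha}<3M,\ \|Av'\|_\infty<3M_1\Lambda\big\}.$$

Write $-e_j''=\mu_je_j$, so that $m(y)=\prod_je^{-\mu_jy_j^2/2}$ in coordinates. Each nonconstant mode has $\mu_j\ge4\pi^2$, so its factor has integral at most $1$. The constant mode of $v$ equals that of $Av$, and is bounded by $3M$ on $D$. Hence $\int_Dm\le6M$.

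*Step 2: apply the divergence identity.* Put $G_s(v)=\lambda AF_{g_s}(\psi_s+Av)$. For $v\in D$, the bound (11) and the inequality $\epsilon^{-\alpha}\le\Lambda$ give
$$\lambda\|F_{g_s}(\psi_s+Av)\|\lesssim\Lambda\|g_s\|_{H^\alpha}. \tag{17}$$
On $\{\tau>t\}$, the identities (10) and (7) yield
$$\lambda I_t=\int_{t_1}^t\operatorname{div}_mG_s(v_s)\,ds+\lambda\int_{t_1}^t\langle\psi_s'',F_{g_s}(h_s)\rangle\,ds .$$
The last term is at most $C\Lambda^2$, by (16), (17) and Cauchy–Schwarz. Let $w$ be as in Lemma 4. The Markov property at $t_1$ gives
$$\mathbb E\big[e^{\lambda I_t};\ \tau>t\big]\le e^{C\Lambda^2}\,\mathbb E\big[w(v_{t_1});\ v_s\in D\text{ for all }s\in[t_0,t_1]\big]. \tag{18}$$
On $D$ we have $\|b_s\|\lesssim\Lambda\|\psi_s'\|$ and $\|G_s\|\lesssim\Lambda\|g_s\|_{H^\alpha}$. Therefore Lemma 4 and (16) give
$$\int_Vw^2m\le e^{C\Lambda^2}. \tag{19}$$

*Step 3: compare the law at $t_1$ with $m$.* Let $\bar v$ be the Ornstein–Uhlenbeck process
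$$d\bar v=\tfrac12\bar v''ds+\Pi\,dW,\qquad \bar v_{t_0}=0 .$$
On $D$, the additional drift in (14) satisfies $\|B+b_s\|\lesssim\Lambda^2$. Stop both processes at $t_1$ or on leaving $D$, whichever comes first. By Girsanov's theorem, the stopped law of $v$ has a density with respect to that of $\bar v$, with second moment at most $e^{Ct_0\Lambda^4}\le e^{C\Lambda^2}$. By Cauchy–Schwarz, the expectation on the right of (18) is at most
$$e^{C\Lambda^2}\big(\mathbb E\,w(\bar v_{t_1})^2\big)^{1/2}.$$

The coordinates of $\bar v_{t_1}$ are independent centred Gaussians with variances $\sigma_j^2=\int_0^{t_0}e^{-\mu_js}ds$. These satisfy
$$\mu_j\le\sigma_j^{-2}\le\mu_j+t_0^{-1}\lesssim\epsilon^{-2}.$$
So the density of $\bar v_{t_1}$ is at most $(C/\epsilon)^{\dim V}m$, which is at most $e^{C\Lambda^2}m$ by (12). Together with (18) and (19), this proves (15) conditionally, and hence unconditionally.

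*Step 4: moments.* The fundamental theorem of calculus gives
$$e^{\lambda I(g)}=1+\lambda\int_{t_1}^T\mathbf 1_{t<\tau}\,\langle g_t,R(h_t)\rangle\,e^{\lambda I_t}\,dt .$$
In this integral, $|\langle g_t,R(h_t)\rangle|\lesssim\Lambda^2\|g_t\|$ by Lemma 3. Apply (15) to $g$ and to $-g$, and absorb the factor $\lambda\Lambda^2$ into the exponential. This gives $\mathbb Ee^{\lambda|I(g)|}\le e^{C\Lambda^2}$. Since $\lambda/\Lambda^2=\epsilon^{-\rho}$ and $\Lambda\ge1$, Jensen's inequality yields
$$\mathbb E\exp\big(\epsilon^{-\rho}|I(g)|\big)\le e^C,$$
which bounds all moments. ∎

## 6. Proof of the theorem

Existence and uniqueness were proved in Section 2.

*Step 1: the difference equation.* By Lemma 3, $\|R(h_s)\|_\infty$ is integrable at $s=0$, so (6) holds in mild form from time $0$. Subtract the mild equation for $Z$. For $t\le\tau$ we obtain
$$Z_t^\epsilon(x)-Z_t(x)=L_t(x)+\Xi(g^{t,x}), \tag{20}$$
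where
$$\begin{aligned}
L_t&=\int_0^{t\wedge t_1}P_{t-s}R(h_s)\,ds,\\
\Xi(g)&=\int_0^\tau\big\langle g_s(Z_s^\epsilon-Z_s),dW_s\big\rangle+\int_0^\tau\big\langle(A-1)(g_sZ_s^\epsilon),dW_s\big\rangle+I(g).
\end{aligned}$$
For $0<t\le\tau$ and $0<\gamma<1$, Lemma 3 and (2) give
$$\|L_t\|_\infty\lesssim t_1^\alpha\lesssim\epsilon^\alpha,\qquad \|L_t\|_{\mathcal C^\gamma}\lesssim\int_0^{t\wedge t_1}(t-s)^{-\frac\gamma2}s^{\alpha-1}ds\lesssim t^{-\frac\gamma2}(t\wedge t_1)^\alpha. \tag{21}$$
In particular, $\|L_t\|_{\mathcal C^\alpha}\lesssim\epsilon^{\alpha/2}$ and $t^{1/4}\|L_t\|_{\mathcal C^\beta}\lesssim\epsilon^\alpha$.

*Step 2: Gronwall's lemma.* Fix $p\ge2$ and put
$$d(t)=\sup_x\big|\mathbf 1_{t\le\tau}\big(Z_t^\epsilon(x)-Z_t(x)\big)\big|_p .$$
This function is bounded, since $Z^\epsilon\le e^M$ up to time $\tau$. Apply the BDG and Minkowski inequalities to the two stochastic integrals in $\Xi$, using (11) for the second. Apply Proposition 5 to $I(g)$. The result is
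$$|\Xi(g)|_p^2\lesssim\int_0^Td(s)^2\|g_s\|^2ds+\epsilon^{2\rho}\|g\|_{\mathcal H^\alpha}^2. \tag{22}$$
Since $\|g_s^{t,x}\|^2\lesssim(t-s)^{-1/2}$ for $s<t$, and $\|g^{t,x}\|_{\mathcal H^\alpha}\lesssim1$, we get from (20)–(22) that
$$d(t)^2\lesssim\epsilon^{2\rho}+\int_0^t(t-s)^{-1/2}d(s)^2\,ds .$$
Iterating once and applying Gronwall's lemma gives $d\lesssim\epsilon^\rho$. Thus (22) becomes $|\Xi(g)|_p\lesssim\epsilon^\rho\|g\|_{\mathcal H^\alpha}$, for every $p\ge2$.

We have $2\alpha<\frac12$ and $\alpha+\beta<\frac12$. So Lemma 1 applies with $\sigma=\alpha$, for both $\gamma=\alpha$ and $\gamma=\beta$. With the continuous version it provides, (20) holds almost surely for all $t\le\tau$ and all $x$. Combining this with (21), we conclude that
$$\mathbb E\sup_{t\le\tau}\|Z_t^\epsilon-Z_t\|_{\mathcal C^\alpha}\to0, \tag{23}$$
$$\mathbb E\sup_{0<t\le\tau}\Big(\|Z_t^\epsilon-Z_t\|_\infty+t^{1/4}\|Z_t^\epsilon-Z_t\|_{\mathcal C^\beta}\Big)\lesssim\epsilon^\rho. \tag{24}$$

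*Step 3: removing the stopping time.* Apply Lemma 1 with $\sigma=0$ to $g\mapsto\int_0^T\langle g_sZ_s,dW_s\rangle$. It shows that $t\mapsto Z_t-P_te^{h_0}$ belongs to $C([0,T],\mathcal C^\gamma)$ for every $0<\gamma<\frac12$. By (2) and the strict positivity of $Z$, the events
$$\Omega_M=\Big\{\sup_{0<t\le T}\big(\|h_{\rm CH}(t)\|_{\mathcal C^\alpha}+t^{1/4}\|h_{\rm CH}(t)\|_{\mathcal C^\beta}\big)\le M-1\Big\}$$
therefore satisfy $\mathbb P(\Omega_M)\to1$ as $M\to\infty$.

On $\Omega_M$, for $0<t\le\tau$, write
$$h-h_{\rm CH}=\log\big(1+e^{-h_{\rm CH}}(Z^\epsilon-Z)\big).$$
The argument of the logarithm lies in $[e^{-2M},e^{2M}]$, where the logarithm is Lipschitz. Hence, for $\gamma\in\{\alpha,\beta\}$,
$$\|h_t-h_{\rm CH}(t)\|_{\mathcal C^\gamma}\lesssim\|Z_t^\epsilon-Z_t\|_{\mathcal C^\gamma}+\|h_{\rm CH}(t)\|_{\mathcal C^\gamma}\|Z_t^\epsilon-Z_t\|_\infty. \tag{25}$$

Keep $M$ fixed. The following two statements hold on $\Omega_M$, outside an event whose probability tends to $0$ with $\epsilon$.

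- By (23) and (25) with $\gamma=\alpha$, we have $\|h_\tau\|_{\mathcal C^\alpha}<M$. By (13), we have $\|X_\tau'\|_\infty<\Lambda$. Neither threshold has been reached, so $\tau=T$ and hence $T^\epsilon>T$.
- By (24), (25) with $\gamma=\beta$, and Markov's inequality with $r<\rho$,
$$\sup_{0<t\le\tau}t^{1/4}\|h_t-h_{\rm CH}(t)\|_{\mathcal C^\beta}\le\tfrac12\epsilon^r .$$

Finally, $h_t$ differs from $\tilde h^\epsilon(t)-t/24$ by a spatial constant of size $O(\epsilon)$. The probability in the theorem therefore has lower limit at least $\mathbb P(\Omega_M)$. Letting $M\to\infty$ completes the proof. ∎
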